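\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sS}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\hP}{\widehat{\mathscr P}}
\newcommand{\hI}{\widehat{\mathscr I}}
\newcommand{\hW}{\widehat W}
\newcommand{\tR}{\widetilde R}
\newcommand{\al}{\alpha}
\newcommand{\tal}{{\widetilde\alpha}}
\newcommand{\vth}{\vartheta}
\newcommand{\vph}{\varphi}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rmk}{\medskip\noindent{\bf Comment.\ }}

\title{The exact range of the affine symmetrizer via DAHA}
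\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherednik and Ma showed that the Hecke symmetrizer of an affine Weyl group is proportional to the Satake-type symmetrizer. At positive levels they did so for simply-laced root systems and $|q|<|t|^h$, where $h$ is the Coxeter number. We find the exact set of complex $t$ for which the Hecke symmetrizer converges, for every reduced root system and every positive integral level. It is $|q|<|t|^h$ except at level one in the simply-laced case; this proves the sharpness that they expected. In the exceptional case convergence had been asserted for all $t$. We show that it holds if and only if $|q|<|t|^{h-2}$ or $t$ is a positive integral power of $q$. We also obtain the optimal rate of convergence for $|t|<1$, extensions to twisted systems and unequal parameters, and a renormalized proportionality valid for all $t$.
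\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Affine Hall functions can be defined by summing over the affine Weyl group or by summing over the standard basis of the affine Hecke algebra. At positive levels the first series always converges. This paper determines when the second one does.

\subsection{Objectives and main results}
Let $R\subset\R^n$ be an irreducible reduced root system with Coxeter number $h$. Let $\hW$ be the extended Weyl group of its standard (untwisted) affinization, and let $0<|q|<1$, $t\in\C^*$. The two symmetrizers are
\begin{equation}\label{two}
\hP=\sum_{w\in\hW}t^{-\ell(w)/2}\,T_w^{-1},\qquad
\hI=\sum_{w\in\hW}w\circ\widetilde\mu,\qquad
\widetilde\mu=\prod_{\tal>0}\frac{1-t^{-1}X_\tal}{1-X_\tal}.
\end{equation}
They are applied to the space $\sX_l=\sX q^{lx^2/2}$, where $\sX$ is the polynomial representation of the double affine Hecke algebra (DAHA) and $l$ is the level. The key result of Cherednik and Ma \cite{CM}, who write $\hP\,'_+$ for $\hP$, is
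\begin{equation}\label{prop}
\hP=\ct(t^{-1})\,\hI ,
\end{equation}
where $\ct$ is Macdonald's constant term.

Theorem 2.11 of \cite{CM} gives the convergence of $\hP$ and \eqref{prop} for simply-laced $R$ and $|q|<|t|^h$, that is, for $\Re k<1/h$ when $t=q^k$ and $0<q<1$. On the basis of numerical calculations for $A_1,A_2,B_2$, this bound is expected there to be sharp for $l>1$. Theorem 2.10(i) there asserts that no restriction on $t$ is needed for $l=1$.

We say that $\hP$ \emph{converges at level} $l\in\N=\{1,2,\dots\}$ if the series $\hP f$ converges absolutely and locally uniformly on $\C^n$ for every $f\in\sX_l$.

\begin{maintheorem}
(i) Let $l\ge2$, or let $l=1$ and $R$ be not simply-laced. Then $\hP$ converges at level $l$ if and only if $|q|<|t|^h$.

(ii) Let $R$ be simply-laced. Then $\hP$ converges at level one if and only if $|q|<|t|^{h-2}$ or $t\in\{q,q^2,q^3,\dots\}$.

(iii) Under the inequalities in (i) and (ii), formula \eqref{prop} holds on $\sX_l$; in case (ii) the singularities of its right-hand side in $t$ are removable. At the points $t=q,q^2,\dots$ in (ii), the sum is zero.

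(iv) In all remaining cases there is $f\in\sX_l$ such that, for every $x$ outside an analytic hypersurface, the terms of $(\hP f)(x)$ do not tend to zero.
\end{maintheorem}

Thus the expected sharpness holds, at every individual $t$ with $|t|^h\le|q|$. The convergence claim of \cite[Theorem 2.10(i)]{CM} holds only for $A_1$. By (iv), no ordering of $\hW$ can enlarge the range.

The paper also contains the following results.

(1) For $|q|<|t|^h$, formula \eqref{prop} holds for all functions of superexponential decay. If $|t|<1$, the terms are $O(\kappa^{\ell(w)})$ for every $\kappa>|qt^{-h}|^{1/(2h-2)}$, and in case (i) this threshold is optimal (Theorems \ref{CONV} and \ref{SHARP}).

(2) The results extend to the twisted affinization and to two parameters $t_\al$. The criterion is exact if both $|t_\al|$ are less than $1$ or both are at least $1$ (Theorems \ref{CONV}, \ref{SHARP} and \ref{ONE}).

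(3) After multiplication by one explicit entire function of the $Y$-operators, $\hP$ converges and is proportional to $\hI$ for all $t$ (Theorem \ref{ALLT}).

\subsection{Discussion, some references}
As an identity of formal series, \eqref{prop} was reproved in \cite{BKP} and extended to Kac--Moody root systems in \cite{PP,BGR}. Unequal parameters are allowed in \cite{BGR}. The coefficient of proportionality was found in the affine case in \cite{M2}. Its Kac--Moody counterpart is studied formally in \cite{MPW} and analytically in \cite{Chen}; the latter paper concerns the sum over the Weyl group, not the Hecke symmetrizer. The existence of $\hP$ and the proportionality for the twisted affinization with two parameters are treated in \cite{CH}. For $A_1$, the stabilization of the powers of $Y$ is described in \cite[Section 3.3]{CM}.

We use the formal identity, but none of the earlier statements on analytic convergence. In \cite{CM} the bound $1/h$ is read off from the first singularity of the sum. Part (ii) shows that the singularities of the sum need not determine the convergence, so we estimate the terms individually.

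\subsection{The approach}
We form the generating series of all operators $Y_b$ and locate its poles using the DAHA intertwiners of \cite{C3}. A generating series of this kind was used by Opdam for the trace of the affine Hecke algebra \cite{O}. This gives the upper bounds.

To see that the first pole is really present, we move to infinity along a wall, which reduces the question to rank one. This is a difference analogue of asymptotics along walls \cite{CaM}, and it uses Cherednik's quantum Knizhnik--Zamolodchikov cocycle \cite{C4}.

At level one half of the poles disappear. The generating series is then a multiple of Cherednik's global spherical function \cite{C2}, and the next pole produces the exponent $h-2$.

\section{Double affine Hecke algebra}

\subsection{Affine root systems}
Let $W$ be the Weyl group and $P$ the weight lattice of $R$. Let $\theta$ be the highest root and $\vth$ the highest short root; $\vth=\theta$ if $R$ is simply-laced. We treat two affinizations together:
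\[
\begin{array}{lllll}
\text{standard:}&(\theta,\theta)=2,&\nu_\al=1,&B=P^\vee,&\al_0=[-\theta,1];\\
\text{twisted:}&(\vth,\vth)=2,&\nu_\al=(\al,\al)/2,&B=P,&\al_0=[-\vth,1].
\end{array}
\]
They coincide for simply-laced $R$. The set $\tR$ of affine roots consists of $\tal=[\al,j]$ with $\al\in R$ and $j\in\nu_\al\Z$. Put $q_\al=q^{\nu_\al}$, $\al^*=\nu_\al\al^\vee\in B$ and $\vph=\vth^*=\vth^\vee$. The vectors $[\al^*,j]$ form the \emph{dual} affine root system. Its simple roots are $\al_1^*,\dots,\al_n^*$ and $[-\vph,1]$.

The group $\hW=W\ltimes B$ is generated by $s_0,\dots,s_n$ and the subgroup $\Pi$ of elements of length zero. It acts on $\C^n$, and on functions by $(wf)(x)=f(w^{-1}x)$. Let $\Lambda(w)=\tR_+\cap w^{-1}(\tR_-)$, and let $B_+$ be the set of dominant elements of $B$.

The parameters $t_\al\in\C^*$ depend only on the length of $\al$, and $t_i=t_{\al_i}$. We fix logarithms of $q$ and $t_\al$ and put
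\[
t(w)=\prod_{[\al,j]\in\Lambda(w)}t_\al,\qquad
t^b=\prod_{\al>0}t_\al^{(b,\al)/(2\nu_\al)}\quad(b\in B).
\]
Then $t^{\al_i^*}=t_i$ for $i>0$, and $t^b=t(b)^{1/2}$ for $b\in B_+$. In the setting of the Main Theorem,
\begin{equation}\label{cox}
t^\vph=t^{h-1},\qquad \ell(\vph)=2h-2 .
\end{equation}

\subsection{The operators}
See \cite{C1,M1} for the facts recalled here. Let $X_a=q^{(a,x)}$, $X_{[\al,j]}=q^jX_\al$, $X_i=X_{\al_i}$, and let $\sX$ be the span of the $X_a$, $a\in P$. Define the mutually inverse operators
\begin{equation}\label{G}
G_\tal^{\pm1}=1+\frac{(1-t_\al^{\mp1})X_\tal}{1-X_\tal}\,(1-s_\tal),
\end{equation}
and put $T_i=t_i^{1/2}s_iG_{\al_i}$. Explicitly,
\begin{equation}\label{T}
t_i^{1/2}T_i=\frac{1-t_iX_i}{1-X_i}\,s_i+\frac{t_i-1}{1-X_i}.
\end{equation}
The $T_i$ and $\Pi$ generate the affine Hecke algebra $\cH$ with basis $\{T_w\}$. Adding the $X_a$, $a\in P$, gives the DAHA $\HH$.

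The terms of $\hP$ are $H_w=t(w)^{-1/2}T_w^{-1}$. By \eqref{G}, their coefficients are polynomials in the $t_\al^{-1}$. In $\widetilde\mu$ we now use $t_\al$ in place of $t$, and
\[
\ct(t^{-1})=\prod_{\al>0}
\frac{(q_\al t^{-\al^*};q_\al)_\infty^2}
{(q_\al t_\al t^{-\al^*};q_\al)_\infty\,(q_\al t_\al^{-1}t^{-\al^*};q_\al)_\infty}.
\]

The map $b\mapsto Y_b$ is the homomorphism of $B$ with $Y_b=T_b$ for $b\in B_+$. For such $b$,
\begin{equation}\label{Y}
Y_b=t^b\,b\prod_{\tal\in\Lambda(b)}G_\tal,\qquad
\Lambda(b)=\{[\al,j]\in\tR:\al>0,\ 0\le j<(b,\al)\}.
\end{equation}
The product is ordered by a reduced decomposition; for fixed $\al$, the index $j$ increases from right to left.

We work with $Z_b=Y_b^{-1}$ and denote their span by $\sY$. The $W$-invariant elements of $\sY$ are central in $\cH$. We have
\begin{equation}\label{coset}
H_b=t^{-b}Z_b\quad(b\in B_+),\qquad H_w=A'H_bA''\quad(w\in WbW).
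\end{equation}
Here $|\ell(w)-\ell(b)|$ is bounded, and $A',A''$ belong to a fixed finite set of words in $H_{s_1}^{\pm1},\dots,H_{s_n}^{\pm1}$.

\subsection{The intertwiners}
Formula \eqref{T} gives
\begin{align}
S_i:=(1-t_iX_i)s_i&=t_i^{1/2}(1-X_i)T_i+1-t_i\label{S1}\\
&=t_i^{1/2}T_i(1-X_i^{-1})+(t_i-1)X_i^{-1}.\label{S2}
\end{align}
Therefore $S_w=\prod_{\tal\in\Lambda(w^{-1})}(1-t_\al X_\tal)\,w$ belongs to $\HH$ for all $w\in\hW$.

Let $\TT=\operatorname{Hom}(B,\C^*)$. For $z\in\TT$ and $\tal=[\al,j]$, put $z_\tal=q^jz^{\al^*}$. The following entire function on $\TT$ will carry all the poles:
\begin{equation}\label{D}
D(z)=\prod_{\tal>0}(1-t_\al z_\tal)(1-t_\al^{-1}z_\tal).
\end{equation}
For a function $E$ on $\TT$, we write $E(Z)$ for the result of the substitution $z^b\mapsto Z_b$.

\begin{lemma}\label{INT}
For each $a\in P$ there are a finite subproduct $D_a$ of $D$ and elements $\Phi_a,\Phi'_a\in\HH$, holomorphic in $\log q$ and $\log t_\al$, such that
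\[
Z_b\,D_a(Z)=q^{(a,b)}\,\Phi_a'Z_b\Phi_a\qquad\text{for all } b\in B .
\]
\end{lemma}

\begin{proof}
In the DAHA of the dual affine root system, the translations are labelled by $P$ and the $X$-operators by $B$. There
\[
S_aX_bS_{-a}=q^{-(a,b)}X_b\prod_{\tal\in\Lambda(-a)}(1-t_\al X_\tal)(1-t_\al X_\tal^{-1}).
\]
By the duality theorem \cite[Sections 3.5 and 4.7]{M1}, this algebra is anti-isomorphic to $\HH$ by a map that fixes the parameters and sends $X_b$ to $Z_b$. The image of the product is an invertible monomial times $D_a(Z)$. We absorb the monomial into $\Phi_a$.
\end{proof}

\subsection{Functions on an orbit}\label{orbit}
Call $\xi\in\C^n$ \emph{regular} if $X_\tal(\xi)\ne1$ for all $\tal$. For such $\xi$, the algebra $\HH$ acts on functions on $\hW$ by the formulas above, with $w\in\hW$ standing for the point $x=w\xi$. For $N\in\R$, put
\[
\|f\|_N=\sup_w e^{N\ell(w)}|f(w)| .
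\]
Let $\sS$ be the space of $f$ with all these norms finite. It contains the restrictions of $\sX_l=\sX\gamma^l$ for all $l>0$, where $\gamma^l=q^{lx^2/2}$.

By the \emph{parameters} we mean $\log q$, the $\log t_\al$ and the regular point $\xi$. The constants in our estimates are locally uniform in the parameters.

The coefficients in \eqref{G} are bounded on the orbit, uniformly in $\tal$. Hence every element of $\cH$ is bounded in each norm, and
\begin{equation}\label{triv}
\|Z_bf\|_N\le e^{C_N|b|}\|f\|_N .
\end{equation}
So $E(Z)$ is defined and bounded in each norm for every entire function $E$ on $\TT$, and $E\mapsto E(Z)$ is multiplicative. The $X_a$ grow at most exponentially. Thus for each $\Phi\in\HH$ there is $N_0$ such that $\|\Phi f\|_{N-N_0}\le C\|f\|_N$. The coefficients $w(\widetilde\mu)$ also grow at most exponentially, so $\hI$ converges on $\sS$ for all $t_\al$.

For $l\in\N$, the space $\sX_l$ is an $\HH$-module of entire functions. The nonregular points form a locally finite union of hyperplanes. By the maximum principle, a locally uniform estimate for a family in $\sX_l$ extends from the regular points to $\C^n$. We use this without further mention.

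\section{Affine symmetrizers}

\subsection{The generating function}
Let $\mathcal C$ be the alcove of $\zeta\in\R^n$ such that $0\le(\zeta,\al^\vee)\le1$ for all $\al>0$. Put $|f|_\zeta=\sup_x|f(x)q^{-(\zeta,x)}|$, where $x$ runs over the orbit. The term of $(G_\tal^{\pm1}f)(x)$ containing $s_\tal$ is bounded by
\begin{equation}\label{refl}
|1-t_\al^{\mp1}|\;\frac{|X_\tal(x)|^{1-(\zeta,\al^\vee)}}{|1-X_\tal(x)|}\;|q^{(\zeta,x)}|\;|f|_\zeta .
\end{equation}
So for $\zeta\in\mathcal C$ and $\al>0$, the operators $G^{\pm1}_{[\al,j]}$ are bounded in $|\cdot|_\zeta$, uniformly in $j$.

Suppose that
\begin{equation}\label{small}
1/2<|t_\al|<2,\qquad |X_i(\xi)|<1/2\quad(0\le i\le n).
\end{equation}
Then no $|X_\tal|$ takes a value in $[1/2,2]$ on the orbit, and the bound is an absolute constant. The translation $b$ has norm $|q|^{-(\zeta,b)}$. By \eqref{Y}, there is $K$ depending only on $\tR$ such that, under \eqref{small},
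\begin{equation}\label{apriori}
|Z_bf|_\zeta\le K^{|b|}\,|q|^{(\zeta,b)}\,|f|_\zeta\qquad(b\in B,\ \zeta\in\mathcal C).
\end{equation}

For a subproduct $E$ of $D$, let $\TT_E$ be the set of $z\in\TT$ such that $|\eta z_\tal|<1$ for every factor $1-\eta z_\tal$ of $E$.

\begin{theorem}\label{GEN}
Let $f\in\sS$.

(i) The series $\widehat f(z)=\sum_{b\in B}z^{-b}Z_bD(Z)f$ converges on all of $\TT$. For each compact subset of $\TT$ there are $C,N$ such that $\|\widehat f(z)\|_{-N}\le C\|f\|_N$ on it.

(ii) Let $D=QE$ be a splitting into two subproducts, and let $z\in\TT_E$. Then $\sum_bz^{-b}Z_bQ(Z)f=\widehat f(z)/E(z)$, and there are $C,N$ such that
\begin{equation}\label{key}
\|Z_b\,Q(Z)f\|_{-N}\le C\,|z^b|\,\|f\|_N\qquad(b\in B,\ f\in\sS).
\end{equation}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{INT} to $(D/D_a)(Z)f$ and use \eqref{triv} with $N=0$. This gives
\[
\|Z_bD(Z)f\|_{-N}\le C\,|q|^{(a,b)}e^{C_0|b|}\,\|f\|_N ,
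\]
where $C$ and $N$ depend on $a$ but $C_0$ does not. Given $K'$, there is a finite set of $a\in P$ such that $\min_a|q|^{(a,b)}e^{C_0|b|}\le e^{-K'|b|}$ for all $b$. This proves (i). It also shows that the values of $\widehat f(z)$ are holomorphic in $z$ and the parameters.

(ii) The conditions defining $\TT_E$ are linear inequalities in $\log|q|$, $\log|t_\al|$ and $\log|z|$, and locally only finitely many of them matter. So $\TT_E$ is logarithmically convex. Moreover, the set $\mathcal U$ of parameters with $\TT_E\ne\emptyset$ is a convex open set with the nonregular hypersurfaces removed. In particular, $\mathcal U$ is connected.

Let $\mathcal C$ contain the ball with center $\zeta_0$ and radius $r>0$, and put $z_0^b=q^{(\zeta_0,b)}$. Consider the nonempty open set of parameters where \eqref{small} holds and $|q|$ is small. There $z_0\in\TT_E$. Taking $\zeta=\zeta_0+rb/|b|$ in \eqref{apriori}, we obtain
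\[
|z_0^{-b}(Z_bf)(w)|\le C\,(K|q|^r)^{|b|}.
\]
So $\sum_bz^{-b}Z_bf$ converges absolutely on the compact torus through $z_0$, and we may multiply it by $Q(z)$ and by $D(z)$. It follows that $(Z_bQ(Z)f)(w)$ is the coefficient of $z^{-b}$ in the Laurent expansion of $\widehat f(z)(w)/E(z)$ on $\TT_E$.

Both quantities are holomorphic on $\mathcal U$, so they coincide on all of $\mathcal U$. Now \eqref{key} follows from (i) and Cauchy's inequality.
\end{proof}

\subsection{Convergence and proportionality}
Put $r_\al=\min(1,|t_\al|)$ and define $r^b$ in the same way as $t^b$.

\begin{theorem}\label{CONV}
Assume that $\lambda_0:=|q|\,r_\vth^{-1}r^{-\vph}<1$. For every $\kappa>\lambda_0^{1/\ell(\vph)}$ there are $C,N$ such that
\[
\|H_wf\|_{-N}\le C\,\kappa^{\ell(w)}\|f\|_N\qquad(w\in\hW,\ f\in\sS).
\]
Moreover, $\hP f=\ct(t^{-1})\,\hI f$ for all $f\in\sS$.
\end{theorem}

\begin{proof}
We may assume $\kappa<1$. First let $|t_\al|=r_\al$ for all $\al$. Choose $z$ with $|z^{\al_i^*}|=r_{\al_i}\kappa^2$ for $i>0$. Then $|z^b|=r^b\kappa^{\ell(b)}$ for $b\in B_+$, and
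\[
|z_{[-\vth,1]}|=r_\vth\,\lambda_0\,\kappa^{-\ell(\vph)}<r_\vth .
\]
Every positive dual affine root is a sum of simple ones, at least one of which has the same length. Hence $|z_\tal|<r_\al$ for all $\tal>0$, that is, $z\in\TT_D$. The estimate follows from \eqref{key} with $Q=1$ and from \eqref{coset}.

In general, each value of $H_wf$ is a polynomial in the $t_\al^{-1}$. The given parameters lie in the polydisc $|t_\al^{-1}|\le r_\al^{-1}$. The estimate has been proved uniformly on its distinguished boundary, so it holds by the maximum principle.

For the proportionality, write $H_w=\sum_ua_{w,u}\,u$. Treat $X_0,\dots,X_n$ as independent variables, with $q$ a monomial in them. The $a_{w,u}$ are holomorphic on the unit polydisc. The formal proportionality theorem states that, for each $u\in\hW$,
\begin{equation}\label{formal}
\sum_wa_{w,u}=\ct(t^{-1})\,u(\widetilde\mu)
\end{equation}
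as formal power series in $X_0,\dots,X_n$. See \cite{CM,BKP}, and \cite{BGR} together with \cite{M2} for both affinizations and unequal parameters.

By the estimate, the left-hand side converges uniformly on a small torus $|X_i|=\epsilon$, hence on the corresponding polydisc. So \eqref{formal} is an identity of functions there. It extends analytically to the connected set of parameters with $\lambda_0<1$. This proves the claim for finitely supported $f$. These are dense in $\sS$, and both sides are continuous in $f$.
\end{proof}

Pairing $w$ with $s_iw$ and using the quadratic relation gives $\hP T_i=t_i^{1/2}\hP$. Also $\hP\pi=\hP$ for $\pi\in\Pi$. Therefore
\begin{equation}\label{coinv}
\hP\,Z_b=t^{-b}\,\hP
\end{equation}
on any $\cH$-module on which $\hP$ converges absolutely.

\subsection{Proportionality for all $t$}
Let $\Omega$ be the subproduct of $D$ over the roots $[\al,j]$ with $j>0$. It is $W$-invariant, so $\Omega(Z)$ commutes with $\cH$.

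\begin{theorem}\label{ALLT}
For all $t_\al\in\C^*$ and $f\in\sS$, the terms of $\hP\,\Omega(Z)f$ are $O(\kappa^{\ell(w)})$ at each point for every $\kappa>0$. The sum equals
\[
\prod_{\al>0}(q_\al t^{-\al^*};q_\al)_\infty^2\,
(q_\al t_\al t^{\al^*};q_\al)_\infty\,(q_\al t_\al^{-1}t^{\al^*};q_\al)_\infty\cdot\hI f .
\]
\end{theorem}

\begin{proof}
For $E=D/\Omega$, the set $\TT_E$ contains every $z$ for which all $|z^{\al_i^*}|$, $i>0$, are small enough. The estimate follows from \eqref{key} and \eqref{coset}. If $\lambda_0<1$, the formula follows from Theorem \ref{CONV} and \eqref{coinv}, upon evaluating $\Omega$ at $z^b=t^{-b}$. Both sides are holomorphic in the parameters.
\end{proof}

\section{Sharpness of the range}

In this section $|t_\vth|<1$, and the other parameter is arbitrary. Put
\[
v=q/t_\vth,\qquad \lambda=v\,t^{-\vph}.
\]
In the setting of the Main Theorem, $\lambda=qt^{-h}$.

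\begin{theorem}\label{SHARP}
Let $l\in\N$ and $2l\ne(\vth,\vth)$. Then there is $f\in\sX_l$ such that $\lambda^{-k}H_{k\vph}f$ converges locally uniformly, as $k\to\infty$, to a nonzero entire function.
\end{theorem}

We first construct the limit operator, then examine it in rank one, and finally reduce the general case to rank one.

\subsection{The leading term}
Call a binomial $1-\eta Z_b$ with $\eta\ne0$ \emph{admissible} if $b\notin\R\vph$, or if $b=-\vph$ and $\eta\ne v$.

\begin{lemma}\label{LIM}
There is a finite product $Q(Z)$ of admissible binomials, independent of $\xi$, such that the operators $L_k=v^{-k}Z_\vph^k\,Q(Z)$ satisfy
\[
\|(L_{k+1}-L_k)f\|_{-N}\le C\,2^{-k}\|f\|_N\qquad(k\ge0).
\]
In particular, $L=\lim L_k$ exists, and $\|L_kf\|_{-N}\le C\|f\|_N$ uniformly in $k$.
\end{lemma}

\begin{proof}
Choose $z$ with $|z^\vph|<\min(|v|/2,|t_\vth|)$. Let $Q_1$ be the product of the finitely many factors of $D$ with $|\eta z_\tal|\ge1$ at this point. One of them is $1-vz^{-\vph}$; let $Q$ be the product of the others.

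No factor of $Q$ comes from a root $[\vth,j]$. Those coming from the roots $[-\vth,j]$ are of the form $1-\eta z^{-\vph}$ with $|\eta|<|v|$. So all of them are admissible. Finally, $L_{k+1}-L_k=v^{-k-1}Z_{(k+1)\vph}Q_1(Z)$, and \eqref{key} applies.
\end{proof}

\subsection{The rank-one case}
Let $W_\vth$ be the infinite dihedral group generated by the reflections in $\mathsf a_1=[\vth,0]$ and $\mathsf a_0=[-\vth,1]$. Let $\mathsf T_i=t_\vth^{1/2}s_{\mathsf a_i}G_{\mathsf a_i}$, and put
\[
\mathsf Z=\mathsf T_1^{-1}\mathsf T_0^{-1},\qquad
\sA f=\sum_{u\in W_\vth}\operatorname{sgn}(u)\,u(X_{-\vth/2}f).
\]
For the rest of this section $\xi$ has trivial stabilizer, and we identify $\hW$ with the orbit $\mathcal O=\hW\xi$.

\begin{lemma}\label{RANK}
(i) $\sA\,\mathsf Z=v\,\sA$ on $\sS$.

(ii) If $f\in\sS$ and $v^{-k}\mathsf Z^kf\to0$ pointwise on $\mathcal O$, then $\sA f=0$.

(iii) If $l>0$ and $(\vth,\vth)/(2l)\notin\Z$, then the entire function $\sA\gamma^l$ is nonzero.
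\end{lemma}

\begin{proof}
Write $t=t_\vth$ and $\mathsf K=t\,\mathsf T_1\mathsf T_0$. By \eqref{T}, $\mathsf T_i^{-1}=X_{\mathsf a_i}^{1/2}\mathsf T_iX_{\mathsf a_i}^{1/2}$. Hence
\[
\mathsf Z=v\,X_{\vth/2}\,\mathsf K\,X_{-\vth/2}.
\]
The function $(1+t^{1/2}\mathsf T_i)g$ is $s_{\mathsf a_i}$-invariant for any $g$. So $g$ and $\mathsf Kg$ have the same alternating sum over $W_\vth$. This gives (i).

(ii) Restrict to one $W_\vth$-orbit, with coordinate $y=(\vth,x)$. The two reflections are $y\mapsto-y$ and $y\mapsto2-y$. As $\Re y\to+\infty$, formula \eqref{T} gives
\begin{align*}
(\mathsf Kg)(y)&=g(y+2)+(t-1)g(-y)+t(t-1)g(2-y)+\cdots,\\
(\mathsf Kg)(-y)&=t^2g(2-y)+\cdots .
\end{align*}
The dots denote combinations of $g(\pm y)$ and $g(2\pm y)$ with coefficients tending to zero.

Take $\epsilon>0$ with $|t|e^\epsilon<1$. Put $\|g\|=\sup_y\omega(y)|g(y)|$, where $\omega(y)=e^{\epsilon|\Re y|}$ for $\Re y\le0$ and $\omega(y)=M^{-1}e^{\epsilon\Re y}$ for $\Re y>0$. For large $M$ there is $\delta<1$ such that $\omega(y)|(\mathsf Kg)(y)|\le\delta\|g\|$ for all $g$ and all $y$ outside a fixed finite set.

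Now let $g=X_{-\vth/2}f$. Since $\mathsf K^kg\to0$ pointwise, we get $\|\mathsf K^{k+1}g\|\le\delta\|\mathsf K^kg\|+o(1)$. Thus $\|\mathsf K^kg\|\to0$. The alternating sum of $\mathsf K^kg$ does not depend on $k$, so it is zero.

(iii) On the line $\R\vth$, the function $X_{-\vth/2}\gamma^l$ equals $e(y-y_0)$, where $e$ is an even Gaussian and $y_0=(\vth,\vth)/(2l)$. Therefore
\[
\int_0^2(\sA\gamma^l)\sin(\pi y)\,dy=2\sin(\pi y_0)\int_\R e(y)\cos(\pi y)\,dy\ne0.\qedhere
\]
\end{proof}

\subsection{The limit along a wall}
Choose $c\in B$ with $(c,\vth)=0$ and $(c,\al)\ne0$ for all roots $\al\ne\pm\vth$. Let $(\Gamma f)(x)=f(x+c)$. For $n=1$ we have $c=0$, and the next two lemmas are trivial.

\begin{lemma}\label{WALL}
For $A\in\sY$ and $f\in\sS$, the pointwise limit
\[
A^\infty f=\lim_{m\to\infty}\Gamma^mA\,\Gamma^{-m}f
\]
exists. The map $A\mapsto A^\infty$ is a representation of $\sY$ in $\sS$ by finite difference-reflection operators. One has $Z_\vph^\infty=\mathsf Z$ and $t(c)^{1/2}Z_c^\infty=\Gamma$. If $(b,\vth)=0$, then $Z_b^\infty$ is a nonzero multiple of the translation $-b$.
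\end{lemma}

\begin{proof}
Conjugation by $\Gamma^m$ takes $G_{[\al,j]}$ to $G_{[\al,\,j+m(\al,c)]}$. Fix $\zeta$ in the interior of $\mathcal C$, and consider sequences $f_m\to f$ that converge pointwise and are bounded in $|\cdot|_\zeta$. Let $\al>0$ and $\al\ne\vth$. By \eqref{refl}, the sequence $G_{[\al,\,j+m(\al,c)]}^{\pm1}f_m$ converges in the same sense. Its limit is $f$ if $(\al,c)>0$, and $t_\al^{\mp1}f$ if $(\al,c)<0$.

So we can pass to the limit factor by factor in \eqref{Y} and in its inverse. For $b\in B_+$ and $d=(b,\vth)$, we obtain
\[
Y_b^\infty=t_\vth^{d/2}\prod_{(\al,c)>0}t_\al^{(b,\al)/(2\nu_\al)}\cdot
b\;G_{[\vth,d-1]}\cdots G_{[\vth,0]}.
\]
For $b=\vph$ the product over $\al$ is $1$, since its index set is $s_\vth$-stable. Thus $Y_\vph^\infty=\mathsf T_0\mathsf T_1$. If $(b,\vth)=0$, write $b$ as a difference of two dominant elements; their $G$-factors cancel. For $b=c$ the remaining constant is $t(c)^{1/2}$.
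\end{proof}

We now interchange the limits $m\to\infty$ and $k\to\infty$.

\begin{lemma}\label{TRANS}
There is a finite product $Q'\in\sY$ of admissible binomials with the following property. Let $f\in\sS$, and assume that $L\,\Gamma^{-m}f=0$ for all $m\ge0$. Then $(Q'L_k)^\infty f\to0$ pointwise as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\delta_x$ be the evaluation at $x\in\mathcal O$, and let $\chi_x$ be the characteristic function of $x$. By Lemma \ref{LIM}, for any $A',A''\in\cH$,
\begin{equation}\label{kernel}
|\delta_x(A'L_kA''\chi_{x'})|\le C\,e^{N_1(|x|+|x'|)} .
\end{equation}
Here $C$ does not depend on $k$, and $N_1$ does not depend on $k,A',A''$. Choose $M\in\N$ such that $|q|^{M/2}e^{2N_1|c|}\le e^{-1}$.

\emph{Step 1.} Formulas \eqref{S1} and \eqref{S2} give, for $y=X_i(x)\ne t_i^{\pm1}$,
\[
\delta_{s_ix}=\delta_x\circ\frac{t_i^{1/2}(1-y)T_i+1-t_i}{1-t_iy},\qquad
\chi_{s_ix}=\frac{t_i^{1/2}(1-y)T_i+1-t_i}{t_i-y}\,\chi_x .
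\]
At $y=0$ the numerator is $t_i^{1/2}T_i^{-1}$. Composing these relations along a reduced decomposition of $c$, we get
\[
\delta_{x+c}=\delta_x\circ\mathcal R(x),\qquad \chi_{x+c}=\mathcal R'(x)\,\chi_x .
\]
Every $[\al,j]\in\Lambda(c)$ has $(\al,c)>0$. So $\mathcal R$ and $\mathcal R'$ are finite combinations of elements of $\cH$ whose coefficients are rational functions of the variables $y_\al=X_\al(x)$, $(\al,c)>0$. They are regular at $y=0$, and we use them only near that point. Their values there are
\[
\mathcal R_0=t(c)^{1/2}T_c^{-1},\qquad \mathcal R'_0=t(c)^{-1/2}T_{-c}^{-1}.
\]

For $b\in B$ and $i>0$, the translations $b$ and $s_i(b)$ have equal lengths, so $T_{s_i(b)}=T_i^{\pm1}T_bT_i^{\mp1}$. Hence $T_b^{-1}$ is conjugate to $Z_{b_+}$, where $b_+$ is the dominant element of $Wb$. It is therefore a root of the polynomial $\prod_{b'\in Wb}(U-Z_{b'})$, whose coefficients are central in $\cH$. Define
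\begin{align*}
p(U)&=\prod_{j=0}^{M-1}\prod_{c'\in Wc}\bigl(U-q^jt(c)^{1/2}Z_{c'}\bigr)=\sum_ip_iU^i,\\
p'(U')&=\prod_{j=0}^{M-1}\prod_{c'\in Wc}\bigl(U'-q^jt(c)^{-1/2}Z_{c'}^{-1}\bigr)=\sum_ip'_iU'^{\,i}.
\end{align*}

Give $y_\al$ the degree $(\al,c)$. The operation $V(x)\mapsto\mathcal R(x)V(x+c)$ preserves the filtration by the order of vanishing at $y=0$. On the $j$-th graded piece it is multiplication by $q^j\mathcal R_0$. So the polynomial $p$ of this operation takes $1$ to an element $V$ of order at least $M$. The same argument applies to $p'$ and the operation $V(x)\mapsto V(x+c)\mathcal R'(x)$. Thus
\begin{equation}\label{annih}
\sum_i\delta_{x+ic}\circ p_i=\delta_x\circ V(x),\qquad
\sum_ip'_i\,\chi_{x+ic}=V'(x)\,\chi_x ,
\end{equation}
with $V,V'$ of order at least $M$.

There is $\epsilon>0$ such that $|X_\al(x+mc)|\le|q|^{m(\al,c)/2}$ whenever $|x|\le\epsilon m$ and $(\al,c)>0$. For such $x$ and large $m$, the coefficients of $V(x+mc)$ and $V'(x+mc)$ are $O(|q|^{Mm/2})$.

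\emph{Step 2.} Fix $x_0\in\mathcal O$. Define a linear functional on the commutative ring $\sY[U,U']$ by
\[
J(U^iU'^{\,i'}A)=(\Gamma^iA\,\Gamma^{-i'}f)(x_0)\qquad(A\in\sY).
\]
We claim that, for each $F$ in the ideal $(p,p')$,
\begin{equation}\label{unif}
J\bigl((UU')^mFL_k\bigr)=O(e^{-m})\quad\text{uniformly in }k .
\end{equation}
Expand $f=\sum_{x'}f(x')\chi_{x'}$, and note that $\Gamma^{-m}\chi_{x'}=\chi_{x'+mc}$. By \eqref{kernel}, the point $x'$ contributes at most
\[
C\,|f(x')|\,e^{N_1|x'|}\,e^{2N_1|c|m}.
\]
Since $f\in\sS$, the sum over $|x'|>\epsilon m$ is $O(e^{-m})$. For the other $x'$ we use the first identity in \eqref{annih} for multiples of $p$ and the second for multiples of $p'$. This supplies the additional factor $|q|^{Mm/2}$, and \eqref{unif} follows from the choice of $M$.

\emph{Step 3.} Put $\Xi=t(c)^{1/2}Z_c$, and write $p=(U-\Xi)\bar p$ and $p'=(U'-\Xi^{-1})\bar p'$. Since
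\[
UU'-1=(U-\Xi)U'+\Xi(U'-\Xi^{-1}),
\]
estimate \eqref{unif} applies to $F=(UU'-1)\bar p\bar p'$. So $J((UU')^m\bar p\bar p'L_k)$ converges as $m\to\infty$, uniformly in $k$. By Lemma \ref{WALL}, its limit is $((Q'L_k)^\infty f)(x_0)$, where $Q'=\bar p(\Xi)\bar p'(\Xi^{-1})$.

For fixed $m$, the same quantity tends to zero as $k\to\infty$, by the assumption on $f$. Hence $((Q'L_k)^\infty f)(x_0)\to0$.

Up to a nonzero constant and a monomial, $Q'$ is a product of binomials $1-q^jZ_{\pm(c'-c)}$ with $c'\in Wc$, $c'\ne c$. They are admissible, because $|c'|=|c|$ and $(c,\vph)=0$ imply $c'-c\notin\R\vph$.
\end{proof}

\subsection{Proof of Theorem \ref{SHARP}}
We have $(\vth,\vth)\le2$, so the hypothesis means that $(\vth,\vth)/(2l)\notin\Z$. By Lemma \ref{RANK}(iii), we can choose $\xi$ with $(\sA\gamma^l)(\xi)\ne0$.

Suppose that $L\,\Gamma^{-m}\gamma^l=0$ on $\mathcal O$ for all $m\ge0$. By Lemma \ref{TRANS},
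\[
v^{-k}\mathsf Z^kA^\infty\gamma^l\to0\quad\text{pointwise},\qquad A=Q'Q(Z).
\]
This remains true if $A$ is replaced by a multiple. So we replace each of its factors $1-\eta Z_b$ with $b\notin\R\vph$ by $1-\eta^2Z_{2b}$. Lemma \ref{RANK}(ii) then gives $\sA A^\infty\gamma^l=0$.

For such $b$, write $2b=(b,\vth)\vph+b'$. Here $b'\in B$ is nonzero and orthogonal to $\vth$. Lemmas \ref{RANK}(i) and \ref{WALL} give
\[
\sA(1-\eta^2Z_{2b}^\infty)=(1-\eta'\,\Gamma_{b'})\,\sA,\qquad
\sA(1-\eta Z_{-\vph}^\infty)=(1-\eta/v)\,\sA ,
\]
where $\eta'\ne0$ and $(\Gamma_{b'}g)(x)=g(x+b')$. The scalars $1-\eta/v$ are nonzero. A function killed by $1-\eta'\Gamma_{b'}$ is a geometric progression on each set $x+\Z b'$. On the other hand, $\sA\gamma^l$ and its translates decay like Gaussians in all directions orthogonal to $\vth$. Removing the factors one at a time, we get $\sA\gamma^l=0$ on $\mathcal O$, a contradiction.

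Hence $L\,\Gamma^{-m}\gamma^l\ne0$ for some $m$. Take $f=Q(Z)\Gamma^{-m}\gamma^l\in\sX_l$. Then $\lambda^{-k}H_{k\vph}f=L_k\Gamma^{-m}\gamma^l$, which converges locally uniformly by Lemma \ref{LIM}. \qed

\rmk
Let $l>0$ be rational with $(\vth,\vth)/(2l)\notin\Z$. Choose $c$ so that $lc\in P$; then $\Gamma^{-m}\gamma^l\in\sX_l$. The same proof shows that $L\ne0$ on $\sX_l$. So if $|\lambda|\ge1$, the terms $H_{k\vph}f$ cannot tend to zero for all $f\in\sX_l$ at all regular points. In particular, this applies to $l=1\pm\epsilon$ for small rational $\epsilon>0$, as anticipated in \cite[Section 2.3]{CM}.

\section{Level one}

The remaining case is $l=1$ with $(\vth,\vth)=2$. So $R$ is simply-laced or the affinization is twisted. Here $B=P$ and $\al^*=\al$. We assume that $|t_\al|<1$ for all $\al$.

Call a root $\al$ \emph{special} if $t_\al=q_\al^k$ for some $k\in\N$. For a dominant root $\beta\in\{\vth,\theta\}$, put
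\[
\lambda_\beta=q_\beta\,t_\beta\,t^{-\beta}.
\]
In the simply-laced case, $\lambda_\theta=qt^{2-h}$.

\begin{theorem}\label{ONE}
(i) Assume that $|\lambda_\beta|<1$ for each nonspecial dominant root $\beta$. Then $\hP$ converges at level one. If there are special roots, its sum is zero. Otherwise its sum is $\ct(t^{-1})\hI$, where the singularities in the $t_\al$ are removable.

(ii) For each nonspecial dominant root $\beta$, there is $f\in\sX_1$ such that $\lambda_\beta^{-k}H_{k\beta}f$ converges locally uniformly to a nonzero entire function.
\end{theorem}

\subsection{The automorphisms}
We use the automorphisms $\tau_\pm$ of $\HH$ from \cite[Section 3.2]{C1}. Here $\tau_+(A)=\gamma A\gamma^{-1}$, and $\tau_-$ is the identity on $\cH$. The automorphism $\sigma=\tau_+\tau_-^{-1}\tau_+=\tau_-^{-1}\tau_+\tau_-^{-1}$ fixes $T_1,\dots,T_n$ and satisfies
\begin{equation}\label{sigma}
\sigma(X_b)=Z_b,\qquad \sigma(T_0)=T_{s_\vth}^{-1}X_\vth^{-1},\qquad
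\sigma(\pi)=T_u^{-1}X_{w_0(\omega)} .
\end{equation}
In the last formula $\omega=\pi u$ is a minuscule weight, $\pi\in\Pi$, $u\in W$, and $w_0$ is the longest element of $W$.

Put $\psi=\tau_+\tau_-^{-1}=\tau_-\sigma$. Then $\psi(X_b)=Z_b$, $\psi=\tau_+$ on $\cH$, and $\psi\tau_+=\sigma$. The module $\sX$ is induced from the character $T_w\mapsto t(w)^{1/2}$ of $\cH$, and $\sX_1$ is induced from the corresponding character of $\tau_+(\cH)$. Therefore
\[
\iota:\sX\to\sX_1,\qquad \iota(p)=p(Z)\gamma,
\]
is a bijection, and $\iota(Ap)=\psi(A)\iota(p)$ for $A\in\HH$.

We let $\HH$ act on functions on $\TT$ via $X_b\mapsto z^b$, and write $z_i=z_{\al_i}$. Put
\[
\Delta=\prod_{\tal>0}(1-z_\tal),\quad
D_+=\prod_{\tal>0}(1-t_\al z_\tal),\quad
\mu=\frac{\Delta}{D_+},\quad
\Theta=\sum_{b\in P}q^{b^2/2}z^b .
\]
The domain $\TT_{D_+}$ contains the set $\{|z_i|\le1,\ 0\le i\le n\}$. So it contains the unit torus, an $s_i$-stable compact torus for each $i$, and a $\Pi$-stable one. Let $\oint$ denote the average over any compact torus in this domain.

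The function $\frac{1-t_iz_i}{1-z_i}\mu$ is $s_i$-invariant, and $\mu$ is $\Pi$-invariant. By \eqref{T}, for entire $\Psi$ and Laurent polynomials $p$,
\begin{equation}\label{adj}
\oint (Ap)\,\Psi\mu=\oint p\,(A^\star\Psi)\,\mu .
\end{equation}
Here $\star$ is the anti-involution that fixes all $T_i$ and $X_b$ and inverts the elements of $\Pi$.

\subsection{The global function}
Up to normalization, the function below is the global spherical function of \cite{C2}, and the last assertion is a form of the difference Macdonald--Mehta identity proved there. We derive the statement in the form that we need.

\begin{lemma}\label{GLOB}
There is an entire function $\Psi_x(z)$ on $\C^n\times\TT$, holomorphic in the $\log t_\al$, such that
\[
(p(Z)\gamma)(x)=\oint p\,\Psi_x\,\mu\qquad(p\in\sX).
\]
If $X_b(\xi_0)=t^{-b}$ for all $b\in P$, then $\Psi_{\xi_0}$ is a nonzero multiple of $\Theta$.
\end{lemma}

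\begin{proof}
For $a\in P$,
\[
\psi(S_a)Z_b\gamma=\iota(S_aX_b)=q^{-(a,b)}Z_b\,D_a^+(Z)\gamma ,
\]
where $D_a^+$ is a finite subproduct of $D_+$. Apply $(D_+/D_a^+)(Z)$ to this identity, and use the result in place of Lemma \ref{INT}. The proof of Theorem \ref{GEN} then goes through with $D_+$ instead of $D$ and with $f=\gamma$, which depends holomorphically on the parameters. So $F_x(z)=\sum_bz^{-b}(Z_b\gamma)(x)$ converges on $\TT_{D_+}$, and $D_+F_x$ is entire in $x$ and $z$. We must show that it is divisible by $\Delta$.

Define $F_\phi$ by linearity for finite combinations $\phi$ of evaluations at regular points. Then $\phi(\iota p)=\oint pF_\phi$. The function $\Psi_\phi=F_\phi/\mu$ has at most simple poles, located on the walls $z_\tal=1$.

Compute $\phi(\iota(S_ip))$ from the definition of $S_i$ and from \eqref{S2}, integrating over an $s_i$-stable torus. We get
\[
s_i\bigl((1-t_iz_i)F_\phi\bigr)=t_i^{1/2}(1-z_i^{-1})F_{\phi\psi(T_i)}+(t_i-1)z_i^{-1}F_\phi .
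\]
This means that $\Psi_{\phi\psi(T_i)}=T_i\Psi_\phi$. Similarly, $\Psi_{\phi\psi(\pi)}=\pi^{-1}\Psi_\phi$ and $\Psi_{\phi Z_b}=z^b\Psi_\phi$. So the functions $\Psi_\phi$ form an $\HH$-module.

If $\Psi_\phi$ had a simple pole on $z_i=1$, then $s_i\Psi_\phi$ would have the opposite polar part. By \eqref{T} and $t_i\ne1$, the function $T_i\Psi_\phi$ would then have a double pole, which is impossible. Thus there are no poles on the simple walls. If $t_\al\notin q^\Z$ for all $\al$, a suitable $S_w$ moves a pole on any wall to a pole on a simple wall. So there are no poles at all. By continuity, $D_+F_x$ vanishes on all walls for all $x$ and $t_\al$. We put $\Psi_x=D_+F_x/\Delta$.

Finally, \eqref{T} gives $(T_ig)(\xi_0)=t_i^{1/2}g(\xi_0)$ for $i>0$ and $g\in\sX_1$. By \eqref{sigma}, it follows that $(\sigma(T_w)g)(\xi_0)=t(w)^{1/2}g(\xi_0)$ for all $w\in\hW$. Here we use $t^\vth=t_0^{1/2}t(s_\vth)^{1/2}$ and $t^{-w_0(\omega)}=t(u)^{1/2}$.

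Since $\sigma=\psi\tau_+$ and $\tau_+(T_w)^\star=\gamma^{-1}T_{w^{-1}}\gamma$, formula \eqref{adj} shows that every $T_w$ multiplies $\gamma\Psi_{\xi_0}$ by $t(w)^{1/2}$. So $\gamma\Psi_{\xi_0}$ is $\hW$-invariant. Invariance under translations forces $\Psi_{\xi_0}$ to be a multiple of $\Theta$. The multiple is nonzero because $\oint\Psi_{\xi_0}\mu=\gamma(\xi_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{ONE}}
(i) Write $\mu=Q_0\mu_0$, where $Q_0$ is the part of $\mu$ coming from the roots $[\al,j]$ with $\al$ special and $j>0$. This part telescopes to a $W$-invariant Laurent polynomial:
\[
Q_0=\prod_{\al\ \mathrm{special}}(1-q_\al z^\al)(1-q_\al^2z^\al)\cdots(1-t_\al z^\al).
\]
For entire $\Psi$, define a functional on $\sX_1$ by $\phi_\Psi(\iota p)=\oint p\,\Psi\mu_0$. Then $f(x)=\phi_{\Psi_x}(Q_0(Z)f)$. As in \eqref{adj}, we have $\phi_\Psi\circ T_i=\phi_{T_i\Psi}$ for $i>0$.

Take $\kappa<1$ close to $1$, and consider the torus $|z^{\al_i}|=|t_i|\kappa^2$, $i>0$. On it $|t_\al z_{[\al,j]}|<1$ for all $\al>0$ and $j\ge0$. Let $\al>0$ be nonspecial, and let $\beta$ be the dominant root of the same length. For $j\ge\nu_\al$,
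\[
|t_\al z_{[-\al,j]}|\le|t_\beta q_\beta z^{-\beta}|=|\lambda_\beta|\,\kappa^{-\ell(\beta)}<1 .
\]
So the contour can be moved to this torus without crossing the poles of $\mu_0$. Together with \eqref{coset}, this gives $\phi_\Psi(H_wf)=O(\kappa^{\ell(w)})$ for all $f\in\sX_1$. Since $Q_0(Z)$ is central in $\cH$, we have $(H_wf)(x)=\phi_{\Psi_x}(H_wQ_0(Z)f)$. This proves the convergence.

Suppose that there are special roots. Then some simple root $\al_i$, $i>0$, is special, and $Q_0$ is divisible by $1-t_iz^{\al_i}$. The functional $\sum_w\phi_\Psi\circ H_w$ satisfies \eqref{coinv}, so it kills $(1-t_iZ_{\al_i})\sX_1$. Hence the sum is zero.

On the open set where $|\lambda_\vth|<1$ and $|\lambda_\theta|<1$, the same estimate holds with $\mu$ in place of $\mu_0$, locally uniformly in the $t_\al$. This set is connected and meets the range of Theorem \ref{CONV}. So the proportionality extends to it analytically.

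(ii) Put $v_\beta=q_\beta t_\beta$, and choose $z'\in\TT$ with $|z'^{\,\beta}|<|v_\beta|$. Let $Q_1$ be the product of the finitely many factors of $D_+$ with $|t_\al z'_\tal|\ge1$. Write $Q_1=(1-v_\beta z^{-\beta})Q$.

The function $E_x=Q_1\mu\Psi_x=\sum_be_b(x)z^{-b}$ is holomorphic on $\TT_{D_+/Q_1}$. This domain contains $z'$ and the unit torus, so it contains a torus with $|z^\beta|=|v_\beta|$. By Lemma \ref{GLOB},
\[
v_\beta^{-k}\bigl(Z_{b+k\beta}Q(Z)\gamma\bigr)(x)=\sum_{j\ge-k}v_\beta^{\,j}\,e_{b-j\beta}(x).
\]
As $k\to\infty$, this converges locally uniformly to the sum over all $j\in\Z$. If these limits vanished at $x=\xi_0$ for all $b$, then $E_{\xi_0}$ would vanish on the hypersurface $z^\beta=v_\beta$. So would $\Delta\Theta$.

Since $\beta$ is nonspecial and $|t_\beta|<1$, we have $v_\beta\notin q_\beta^\Z$. Hence $\Delta$ does not vanish identically on any component of this hypersurface. The coefficients of the restriction of $\Theta$ to it are
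\[
q^{b^2/2}\sum_{k\in\Z}q_\beta^{k^2}\bigl(v_\beta\,q_\beta^{(b,\beta^\vee)}\bigr)^k .
\]
By the triple product identity, such a sum vanishes only if $-v_\beta q_\beta^{(b,\beta^\vee)}$ is an odd power of $q_\beta$. This cannot happen both for $(b,\beta^\vee)=0$ and for $(b,\beta^\vee)=1$.

So the limit is nonzero for some $b$. Take $f=Z_bQ(Z)\gamma$; then $\lambda_\beta^{-k}H_{k\beta}f=v_\beta^{-k}Z_{k\beta}f$. \qed

\rmk
The functions $f$ with $(H_wf)(x)\to0$ as $\ell(w)\to\infty$ form an $\cH$-submodule of $\sX_1=\cH\gamma$. So the divergence at level one already occurs for the Gaussian itself. For simply-laced $R$, the product formula in \cite[Theorem 2.10(ii)]{CM} continues the \emph{sum} holomorphically to all $t\in\C^*$. The series itself stops converging at $|q|=|t|^{h-2}$, apart from the points $t=q^k$, $k\in\N$.

\section{Conclusion}

\subsection{Proof of the Main Theorem}
Take the standard affinization and $t_\al=t$. By \eqref{cox}, the condition $\lambda_0<1$ reads $|q|<|t|^h$. Theorem \ref{CONV} gives the convergence and \eqref{prop} in this range.

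Let $|q|\ge|t|^h$. Then $|t|<1$ and $|\lambda|\ge1$. The equality $2l=(\vth,\vth)$ holds only for $l=1$ and simply-laced $R$. In all other cases Theorem \ref{SHARP} supplies $f$ whose terms $H_{k\vph}f$ do not tend to zero outside the zero set of a nonzero entire function. In the exceptional case we apply Theorem \ref{ONE} with $\lambda_\theta=qt^{2-h}$. \qed

\subsection{What remains open}
For two parameters with one $|t_\al|$ less than $1$ and the other at least $1$, Theorem \ref{CONV} gives a sufficient condition, and Theorem \ref{SHARP} gives a necessary one when it applies. We have not determined the exact range in this mixed case. We also have not determined it at all nonintegral levels, and we have not treated the nonreduced system $C^\vee C_n$.

\end{document}
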